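\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\widetilde{\mathcal S}}
\newcommand{\mt}{\widetilde m}
\numberwithin{equation}{section}
\title{Sharp threshold for line ground states and stability at the critical frequency for wave guide Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For the wave guide Schr\"odinger equation on $\R\times\T$ with nonlinearity $|\psi|^{p-1}\psi$, Bahri, Ibrahim and Kikuchi showed that the line soliton is a ground state up to an undetermined frequency $\omega_*\le\omega_p$, where $\omega_p=\frac4{(p-1)(p+3)}$ is the onset of transverse instability. We prove that $\omega_*=\omega_p$ for $1<p\le4$. The identity does not extend to the whole subcritical range: for $4.45\le p<5$ we have $\omega_*<\omega_p$, and two different ground states coexist at $\omega_*$. We also prove that the line standing wave is orbitally stable at the critical frequency $\omega_p$ when $1<p\le2$.
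\end{abstract}

\section{Introduction}
This paper concerns the wave guide Schr\"odinger equation
\begin{equation}\label{WS}
i\partial_t\psi+\partial_{xx}\psi-|D_y|\psi+|\psi|^{p-1}\psi=0\qquad\text{in }\R_t\times\R_x\times\T_y,
\end{equation}
with $1<p<5$ and $\T=\R/2\pi\Z$. The operator $|D_y|$ multiplies $e^{iny}$ by $|n|$. The energy and the mass,
\[
\mathcal H(u)=\frac12\|\partial_xu\|_{L^2}^2+\frac12\||D_y|^{\frac12}u\|_{L^2}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad
\mathcal M(u)=\frac12\|u\|_{L^2}^2,
\]
are defined on $X=H^1_xL^2_y\cap L^2_xH^{1/2}_y(\R\times\T)$, which embeds in $L^q$ for $2\le q\le6$. The model was introduced by Xu~\cite{Xu}. For $1<p\le2$, Chen~\cite[Theorem 1.6]{Chen} proved that every $\psi_0\in X$ generates a unique solution in $C(\R;X)$, along which $\mathcal H$ and $\mathcal M$ are conserved.

The profile of a standing wave $e^{i\omega t}\varphi$ solves
\begin{equation}\label{sp}
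-\partial_{xx}\varphi+|D_y|\varphi+\omega\varphi-|\varphi|^{p-1}\varphi=0 .
\end{equation}
A \emph{ground state} is a nontrivial solution with least action $\mathcal S_\omega=\mathcal H+\omega\mathcal M$, and $m_\omega$ denotes this least action. The nontrivial solutions in $X$ that do not depend on $y$ are the \emph{line solitons} $e^{i\theta}R_\omega(\cdot-z)$, $\theta,z\in\R$, where
\[
R_\omega(x)=\Big(\frac{(p+1)\omega}2\Big)^{\frac1{p-1}}\sech^{\frac2{p-1}}\Big(\frac{(p-1)\sqrt\omega}2x\Big);
\]
see \cite[Theorem 8.1.6]{Caz}. Two frequencies are attached to them:
\[
\omega_p=\frac4{(p-1)(p+3)},\qquad \omega_*=\sup\{\omega>0:\ m_\omega=\mathcal S_\omega(R_\omega)\}.
\]
The following is known.
\begin{itemize}
\item Bahri, Ibrahim and Kikuchi~\cite{BIK} proved that $e^{i\omega t}R_\omega$ is stable for $\omega<\omega_p$ and unstable for $\omega>\omega_p$, granted well-posedness. They announced the case $\omega=\omega_p$ as future work.
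\item Building on \cite{BW,TTV}, they also proved that $0<\omega_*\le\omega_p$. Their argument gives no explicit lower bound on $\omega_*$.
\item When $|D_y|$ is replaced by $-\partial_{yy}$, the two frequencies agree for every $p>1$, by the rigidity theorem of Dolbeault, Esteban and Loss~\cite{DEL2}. For that equation, Yamazaki~\cite{Yam} studied stability at $\omega_p$, and the bifurcation at $\omega_p$ is described in \cite{Yam,ABIK}.
\end{itemize}
The nonlinear flow used in \cite{DEL2} relies on the locality of the operator. To our knowledge, whether $\omega_*=\omega_p$ for \eqref{WS} had not been decided for any $p$. Our first theorem shows that the answer depends on $p$.

\begin{theorem}\label{thm-ground}
Let $1<p<5$.
\begin{itemize}
\item[(i)] If $p\le4$, then $\omega_*=\omega_p$, and for $0<\omega\le\omega_p$ every ground state is a line soliton.
\item[(ii)] If $p\ge4.45$, then $\omega_*<\omega_p$. At $\omega=\omega_*$, the line soliton is a ground state and there is also a ground state that depends on $y$.
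\item[(iii)] In all cases $\omega_*\ge p^{-3/2}$. In particular, $\omega_*>0.65\,\omega_p$ for $p\ge4$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not decide whether $\omega_*=\omega_p$ for $4<p<4.45$.
\end{remark}
\begin{remark}
By (ii), the assertion of \cite[Theorem 1.3]{BIK} that ground states coincide with line solitons at the endpoint $\omega=\omega_*$ fails for large $p$. The proof of that assertion uses, for fixed $y$, the inequality $\int_\R\overline Q|D_y|Q\,dx\ge0$, which is guaranteed only after integration in $y$. We do not use that theorem. For symmetry breaking that is not governed by a spectral criterion in other problems, see \cite{BD}.
\end{remark}

Our second theorem settles the critical frequency in the range covered by Chen's well-posedness result. Together with \cite[Theorem 1.1]{BIK}, it completes the classification of stable line standing waves for these exponents.

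\begin{theorem}\label{thm-stab}
Let $1<p\le2$. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\|\psi_0-R_{\omega_p}\|_X<\delta$, the solution of \eqref{WS} with $\psi(0)=\psi_0$ satisfies
\[
\sup_{t\in\R}\ \inf_{\theta,z\in\R}\|\psi(t)-e^{i\theta}R_{\omega_p}(\cdot-z)\|_X<\varepsilon .
\]
\end{theorem}

The main step is the following inequality for the normalized measure on the circle. If $1<p\le4$ and $B=(1+\omega_p^{-1}|D_y|)^{1/2}$, then
\begin{equation}\label{intro-ineq}
\int_\T f^{p+1}\le\langle B^2f,f\rangle\,\langle Bf,f\rangle^{\frac{p-1}2}\qquad(f\ge0).
\end{equation}
A vector-valued form of Sz.-Nagy's proof \cite{Nagy} of the one-dimensional Gagliardo--Nirenberg inequality turns \eqref{intro-ineq} into Theorem \ref{thm-ground} (i). A different reduction from a cylinder to its cross-section, which does not reach the critical frequency, appears in \cite{DEL1}. Part (ii) comes from a fourth-order expansion of the kind used in \cite{Yam,ABIK}. Theorem \ref{thm-stab} follows from a perturbed version of \eqref{intro-ineq} and Shatah's convexity argument~\cite{Shatah}.

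Section 2 contains the reduction to the circle, and Section 3 proves \eqref{intro-ineq}. Theorems \ref{thm-ground} and \ref{thm-stab} are proved in Sections 4 and 5. The Appendix estimates the coefficients of the sharp Sobolev inequality on $\T$.

\subsection{Notation}
\noindent\textbullet~We put $r=p+1$, $\mu=r/2$, $k=\mu-1$, $\kappa_p=\mu^2-1=1/\omega_p$, $\sigma=\frac{\mu+1}{2k}$ and $R=R_1$.

\noindent\textbullet~From now on $\T$ carries the measure $dy/2\pi$. This multiplies $\mathcal H$, $\mathcal M$, $\mathcal S_\omega$ and $m_\omega$ by the same constant.

\noindent\textbullet~For real $f=\sum_{n\in\Z}f_ne^{iny}\in H^{1/2}(\T)$ we write $a=f_0$, $g=f-a$, $w_n=2|f_n|^2$ and
\[
s=\sum_{n\ge1}w_n,\qquad D=\sum_{n\ge1}(n-1)w_n,\qquad M_j=\int_\T g^j .
\]

\noindent\textbullet~Given $\kappa>0$ and numbers $0<c_n\le\mu_n:=\sqrt{1+\kappa n}$, we write
\[
E=\sum_{n\ge1}\mu_n^2w_n,\qquad T=\sum_{n\ge1}c_nw_n .
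\]

\section{Reduction to an inequality on the circle}
Set
\[
\mathcal E_\kappa(u)=\|\partial_xu\|_{L^2}^2+\|u\|_{L^2}^2+\kappa\||D_y|^{\frac12}u\|_{L^2}^2,\qquad
\St_\kappa(u)=\frac12\mathcal E_\kappa(u)-\frac1r\|u\|_{L^r}^r .
\]
With $\kappa=1/\omega$, the scaling $\varphi=\omega^{1/(p-1)}u(\sqrt\omega x,y)$ gives $\mathcal S_\omega(\varphi)=\omega^\sigma\St_\kappa(u)$. We use the same names for the rescaled ground states and line solitons. By \cite[Theorem 1.2 and its proof]{BIK}, ground states exist and are exactly the minimizers of the action on the Nehari manifold $\{u\ne0:\langle\St_\kappa'(u),u\rangle=0\}$. Moreover, every minimizing sequence has a subsequence that converges in $X$ after translations in $x$. Thus $m_\omega=\omega^\sigma\mt(1/\omega)$, where
\[
\mt(\kappa)=\inf_{u\neq0}\max_{t>0}\St_\kappa(tu)=\frac k{2\mu}\inf_{u\ne0}\Big(\frac{\mathcal E_\kappa(u)}{\|u\|_{L^r}^2}\Big)^{\mu/k}.
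\]
The function $\mt$ is continuous and nondecreasing. It is at most $m_\R:=\St_\kappa(R)$, which does not depend on $\kappa$. Also $\mathcal E_\kappa(|u|)\le\mathcal E_\kappa(u)$, by the formula
\[
\||D_y|^{1/2}f\|_{L^2(\T)}^2=\iint_{\T^2}\frac{|f(y)-f(y')|^2}{|e^{iy}-e^{iy'}|^{2}} .
\]

Let $L=-\partial_{xx}+1-pR^{p-1}$ and $I_\alpha=\int_\R R^\alpha$. From $R''=R-R^p$ and $(R')^2=R^2(1-R^{2k}/\mu)$ we get, for $\alpha>0$,
\begin{equation}\label{powers}
LR^\alpha=(1-\alpha^2)R^\alpha+\Big(\frac{\alpha(\alpha+k)}\mu-p\Big)R^{\alpha+2k},\qquad
I_{\alpha+2k}=\frac{\mu\alpha}{\alpha+k}I_\alpha .
\end{equation}
In particular $LR^\mu=-\kappa_pR^\mu$, and $L\ge-\kappa_p$ because $R^\mu>0$. For $u$ near $R$ we have
\begin{equation}\label{ray}
\max_{t>0}\St_\kappa(tu)=\St_\kappa(u)+O\big(\langle\St_\kappa'(u),u\rangle^2\big).
\end{equation}
For $u=R+\varepsilon R^\mu\cos y$, this equals $m_\R+\frac14(\kappa-\kappa_p)I_{r}\varepsilon^2+O(\varepsilon^3)$. Hence $\omega_*\le\omega_p$, as in \cite{BIK}. By monotonicity and continuity, $R_\omega$ is a ground state exactly when $\omega\le\omega_*$.

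\begin{proposition}\label{prop-red}
Let $\kappa>0$, $0<c_n\le\mu_n$ and $\Theta\ge1$. Suppose that
\begin{equation}\label{CI}
\int_\T f^r\le\Theta\,(a^2+E)(a^2+T)^k\qquad\text{for all }0\le f\in H^{1/2}(\T).
\end{equation}
Then $\mt(\kappa)\ge\Theta^{-1/k}m_\R$. If $\Theta=1$ and \eqref{CI} is strict for nonconstant $f$, then every ground state is a line soliton.
\end{proposition}
\begin{proof}
Let $Q$ be a ground state and $v=t|Q|$ with $t>0$. Evaluate $a,E,T$ on the slices $v(x,\cdot)$, and put
\[
\rho(x)=\Theta^{1/k}(a^2+T),\qquad \beta(x)=(a^2+E)^{1/2},\qquad \zeta(x)=\|\partial_xv(x,\cdot)\|_{L^2(\T)} .
\]
Both $\beta$ and $\zeta$ belong to $L^2(\R)$. Since $c_n\le\mu_n$, termwise differentiation and the Cauchy--Schwarz inequality give $\rho\in W^{1,1}(\R)$ and $|\rho'|\le2\Theta^{1/k}\beta\zeta$. Thus $\rho$ is continuous and vanishes at infinity. Choose $t$ so that $\max\rho^k=\mu$. By \eqref{CI},
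\begin{align*}
2\St_\kappa(v)&\ge\int_\R\Big\{\zeta^2+\beta^2\Big(1-\frac{\rho^k}\mu\Big)\Big\}dx
\ge\Theta^{-1/k}\int_\R|\rho'|\sqrt{1-\rho^k/\mu}\;dx\\
&\ge2\Theta^{-1/k}\int_0^{\mu^{1/k}}\sqrt{1-\tau^k/\mu}\;d\tau .
\end{align*}
For $v=R$ and $\Theta=1$ every step is an equality, so the last integral equals $m_\R$. Therefore
\[
\Theta^{-1/k}m_\R\le\St_\kappa(t|Q|)\le\St_\kappa(tQ)\le\St_\kappa(Q)=\mt(\kappa)\le m_\R .
\]
If $\Theta=1$, equality holds throughout. Strictness in \eqref{CI} then forces $|Q|$ to be independent of $y$. Finally, $\mathcal E_\kappa(|Q|)=\mathcal E_\kappa(Q)$ gives $|D_y|^{1/2}Q=0$.
\end{proof}

\section{The inequality on the circle in case of $1<p\le4$}
Throughout this section $\kappa=\kappa_p$, so that $\mu_1=\mu$ and $E=\mu^2s+\kappa_pD$.

\begin{proposition}\label{prop-circle}
Take $c_n=\mu$ if $1<p\le3$, and $c_n=\mu_n$ if $3<p\le4$. Then every nonconstant $0\le f\in H^{1/2}(\T)$ satisfies
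\begin{equation}\label{strict}
\int_\T f^r<(a^2+E)(a^2+T)^k .
\end{equation}
\end{proposition}
We treat $p=3$ and $p=4$ first, and deduce the other exponents from them.

\subsection{The cubic case $p=3$}
Let $G=\sum_{n\ge1}f_ne^{iny}$. Since $g=G+\overline G$,
\[
M_3=6\Re\sum_{n\ge2}(G^2)_n\overline{f_n},\qquad
M_4=6\|G^2\|_{L^2}^2+8\Re\sum_{n\ge3}(G^3)_n\overline{f_n}.
\]
Counting the terms in each convolution and applying the Cauchy--Schwarz inequality, we find
\begin{equation}\label{conv}
|(G^2)_n|^2\le\frac{n-1}4\sum_{i+j=n}w_iw_j,\qquad
|(G^3)_n|^2\le\frac{(n-1)(n-2)}{16}\sum_{i+j+l=n}w_iw_jw_l .
\end{equation}
Summation gives
\[
\sum_{n\ge2}\frac{|(G^2)_n|^2}{n-1}\le\frac{s^2}4,\qquad
\|G^2\|_{L^2}^2\le\frac{s^2+2sD}4,\qquad
\sum_{n\ge3}\frac{|(G^3)_n|^2}{n-1}\le\frac{s^3+3s^2D}{16}.
\]
Since $\sum_{n\ge1}(n-1)|f_n|^2=D/2$ and $s>0$, it follows that
\begin{align*}
4aM_3&\le12as\sqrt{D/2}\le3a^2D+6s^2,\\
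M_4&\le\tfrac32s^2+3sD+s\sqrt{2D(s+3D)}<2s^2+6sD .
\end{align*}
Hence
\[
\int_\T f^4=a^4+6a^2s+4aM_3+M_4<(a^2+4s+3D)(a^2+2s),
\]
which is \eqref{strict} for $p=3$.

\subsection{The quartic case $p=4$}
We use the sharp Sobolev inequality of Lieb~\cite{Lieb} in Beckner's form~\cite{Beckner}: for $2<q<\infty$,
\begin{equation}\label{beckner}
\|f\|_{L^q(\T)}^2\le a^2+\sum_{n\ge1}\gamma_n(q)w_n,\qquad
\gamma_n(q)=\prod_{j=0}^{n-1}\frac{j+1-1/q}{j+1/q}.
\end{equation}
Here $\mu_n=\sqrt{1+21n/4}$, so $\mu_1=5/2$ and $\mu_n>3.39$ for $n\ge2$. Put
\[
\lambda(\nu)=(5\nu-9/2)^{1/3},\qquad \mathcal V=\{5/2\}\cup[3.39,\infty),\qquad t_n=\mu_nw_n/T .
\]
Then $\sum t_n=1$, $E=T\sum t_n\mu_n$ and $s=T\sum t_n/\mu_n$. Lemma \ref{lem-gamma} gives $\gamma_n(6)\le\mu_n\lambda(\mu_n)$. By \eqref{beckner} and Jensen's inequality, for every $A\in\R$,
\begin{equation}\label{B6}
\int_\T(A+g)^6\le\sum_{n\ge1}t_n\big(A^2+\lambda(\mu_n)T\big)^3 .
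\end{equation}

Replacing each $f_n$ by $|f_n|$ preserves $a$ and the $w_n$, and does not decrease $\int f^5$. This is the classical majorant property; compare \cite{LS}. We may therefore assume $M_5\ge0$. The new function is real, and its sign plays no role in this subsection.

\medskip
\textbf{(Case 1).} $T\le\frac52a^2$. Normalize $a=1$. Given $A$, $U>0$ and $b_2$ with $\eta:=6A-U-2b_2\ge0$, define
\[
b_1=\tfrac12(15A^2-5U-b_2^2),\quad b_0=10A^3-5U-b_1b_2,\quad K=15A^4-10U-b_1^2-2b_0b_2 .
\]
Comparing coefficients shows that, for some constant $K_1$,
\[
(A+g)^6-U(1+g)^5=(g^3+b_2g^2+b_1g+b_0)^2+\eta g^5+Kg^2+K_1g+A^6-U-b_0^2 .
\]
Integrate over $\T$, discard the first two terms on the right, and apply \eqref{B6}. The result is
\[
(1+E)(1+T)^{3/2}-\int_\T f^5\ge T\sum_{n\ge1}t_nF(\mu_n,T),
\]
where, with $\lambda=\lambda(\nu)$,
\[
F(\nu,T)=\frac{(1+T)^{3/2}-1}T+\nu(1+T)^{3/2}+\frac K{U\nu}
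-\frac{3A^4\lambda+3A^2\lambda^2T+\lambda^3T^2+b_0^2/T}U .
\]
It remains to choose the parameters so that $F(\nu,T)>0$ for $\nu\in\mathcal V$. Two observations reduce this to finitely many evaluations.
\begin{itemize}
\item $F$ is concave in $T$ wherever $U\le8\sqrt{1+T}$. Indeed, its first term equals $\frac32\int_0^1\sqrt{1+\tau T}\,d\tau$, and $-b_0^2/T$ is concave. Since $\lambda^3\ge3.2\nu$ for $\nu\ge5/2$, the remaining terms have second derivative $\frac{3\nu}{4\sqrt{1+T}}-\frac{2\lambda^3}U<0$.
\item $F$ is convex in $\nu$ if $K\ge0$, because $\lambda$, $\lambda^2$ and $\lambda^3$ are concave. Its derivative is
\[
\partial_\nu F=(1+T)^{3/2}-\frac K{U\nu^2}-\frac5U\Big(T+\frac{A^2}\lambda\Big)^2 .
\]
\end{itemize}
We use four sets of exact parameters $(A,U,b_2)$. Each is used on the interval between the two values of $T$ listed beside it, and satisfies $\eta\ge0$, $K>0$ and $U\le8\sqrt{1+T}$ there. The entries for $K$, $F$ and $\partial_\nu F$ are rounded down to the last digit shown.
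\begin{center}
\begin{tabular}{|ccc|c|c|c|c|c|c|}
\hline
$A$&$U$&$b_2$&$K$&$T$&$F(\frac52,T)$&$\nu_0$&$F(\nu_0,T)$&$\partial_\nu F(\nu_0,T)$\\ \hline
1.5&6.75&0&8.437&0&0 (exactly)&3.39&0.043&0.19\\
&&&&0.3&0.006&3.39&0.008&0.17\\ \hline
1.56&7.75&0.55&9.805&0.3&0.007&3.39&0.026&0.19\\
&&&&0.6&0.053&3.39&0.011&0.15\\ \hline
1.62&8.8&0.46&9.782&0.6&0.014&3.39&0.034&0.22\\
&&&&1.2&0.175&3.39&0.016&0.07\\ \hline
1.75&10.86&$-0.18$&13.938&1.2&0.089&3.39&0.053&0.22\\
&&&&2.5&0.777&4&0.124&0.06\\ \hline
\end{tabular}
\end{center}
For the first set $b_0=b_1=0$, so $F$ extends continuously to $T=0$. In every line of the table, the tangent to $F(\cdot,T)$ at $\nu_0$ is positive on $[3.39,\infty)$. By convexity in $\nu$, we get $F>0$ on $\mathcal V$ at every endpoint, except that $F(\frac52,0)=0$. Concavity in $T$ then gives $F>0$ for $\nu\in\mathcal V$ and $0<T\le\frac52$.

\medskip
\textbf{(Case 2).} $T\ge\frac52a^2$. Normalize $a^2+T=1$, so that $a^2\le2/7$. The minimum of $(t+0.47)^6/t^5$ over $t>0$ is $0.47\cdot6^6/5^5>7$. Hence $7t^5\le(t+0.47)^6$ for all real $t$. Also $(a+0.47)^2\le1.88a^2+0.472$. By \eqref{B6} with $A=a+0.47$, it suffices to show that
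\[
\big(1.88a^2+0.472+\lambda(\nu)(1-a^2)\big)^3<7\big(a^2+\nu(1-a^2)\big)\qquad(\nu\in\mathcal V).
\]
The left side is convex in $a^2$ and the right side is affine, so only the endpoints matter. At $a=0$, convexity of the cube gives
\[
(0.472+\lambda)^3\le\frac{0.472^3}{0.15^2}+\frac{5\nu-4.5}{0.85^2}<7\nu .
\]
At $a^2=2/7$, it is enough that $(1.00915+\frac57\lambda)^3<2+5\nu$. The left side is below $14.49$ at $\nu=5/2$ and below $18.93$ at $\nu=3.39$, whereas the right side equals $14.5$ and $18.95$. For $\nu\ge3.39$, the left side has derivative $\frac{25}7(\frac57+1.00915/\lambda)^2<4.73<5$. This proves \eqref{strict} for $p=4$.

\subsection{The remaining exponents}
Let $\bar p=3$ if $1<p<3$, let $\bar p=4$ if $3<p<4$, and put $\theta=p/\bar p$. A bar marks a quantity computed with $\bar p$ in place of $p$. Define
\[
\Phi_r(v)=(1+v)^r-1-rv-\mu pv^2\qquad(v\ge-1).
\]
By Taylor's formula,
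\begin{equation}\label{taylor}
\Phi_r(v)=\tfrac23\mu kp\,v^3J(v),\qquad J(v)=3\int_0^1(1-t)^2(1+tv)^{p-2}\,dt .
\end{equation}

\begin{lemma}\label{lem-point}
For $v\ge-1$ we have $\displaystyle\Phi_r(v)\le\frac{\mu k}{\bar\mu\bar k\theta^2}\,\Phi_{\bar r}(\theta v)$.
\end{lemma}
\begin{proof}
We must show that $J(v)\le\bar J(\theta v)$ for $v\ge0$, and the reverse inequality for $-1\le v\le0$. The first follows from $(1+tv)^{(p-2)/(\bar p-2)}\le1+\theta tv$, which holds since $(p-2)/(\bar p-2)\le\theta<1$.

Let $-1\le v\le0$. If $p\le2$, then $J(v)\ge1\ge\bar J(\theta v)$. If $2<p<3$, then $J$ is concave and $\bar J(\theta v)=1+pv/12$ is affine. They agree at $0$, and $J(-1)=3/(p+1)\ge1-p/12$, which gives the claim. If $3<p<4$, the third derivative of $(1+v)^{p-2}$ is negative, so
\[
J(v)\ge1+\tfrac{p-2}4v+\tfrac{(p-2)(p-3)}{20}v^2 .
\]
Since $\bar J(\theta v)=1+pv/8+p^2v^2/160$, we obtain
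\[
J(v)-\bar J(\theta v)\ge\frac{4-p}8|v|-\frac{(4-p)(7p-12)}{160}v^2\ge0 .\qedhere
\]
\end{proof}

Let $f\ge0$ be nonconstant and normalized by $a^2+T=1$. Put $d=1-a\in(0,1)$, so that $T=2d-d^2$. We shall apply the inequality for $\bar p$ to the nonnegative function $h=1+\theta(f-1)$. For $h$, the two factors on the right of \eqref{strict} are built from
\[
Z:=(1-\theta d)^2+\theta^2\bar E,\qquad 1-\xi:=(1-\theta d)^2+\theta^2\bar T .
\]

\begin{lemma}\label{lem-lin}
We have $Z(1-\xi)^{\bar k}\le Z-\bar k\xi$.
\end{lemma}
\begin{proof}
First, $\theta\bar c_n\le c_n$. For $\bar p=3$ this reads $2p/3\le\mu$. For $\bar p=4$ it follows from $\theta^2\kappa_4\le\kappa_p$, which is equivalent to $(p-4)(5p-12)\le0$. Hence
\[
\xi=\theta(2d-\theta d^2)-\theta^2\bar T\ge\theta(T-\theta\bar T)\ge0 ,
\]
and clearly $\xi<1$.

Let $\bar p=3$. Then $\bar k=1$ and we need $Z\ge1$. We have $\bar E=4s+3D$, $s=T/\mu$, $\theta\ge\frac13$ and $\theta/\mu\ge\frac13$. If $d\le\frac23$, then
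\[
Z-1\ge-2\theta d+\theta^2d^2+\tfrac43\theta(2d-d^2)\ge\theta d(\tfrac23-d)\ge0 .
\]
If $d>\frac23$, then $a^2<\frac19$ and $T>\frac89$. Since $f\ge0$, we have $w_1\le2a^2$, so $D\ge s-2a^2$ and $\bar E\ge7s-6a^2$. Therefore $Z\ge(1-\theta)^2+\frac{56}{27}\theta-\frac23\theta^2\ge1$.

Let $\bar p=4$. Then $\theta\ge\frac34$, $T\le\bar T$ and $\bar E\ge\frac52\bar T$. From $2d-\theta d^2\le(2-\theta)T$ we get $\xi\le2\theta(1-\theta)\bar T\le\frac23\theta^2\bar T$. Thus
\[
Z=1-\xi+\theta^2(\bar E-\bar T)\ge1+\xi,
\]
and so $Z(1-\xi/3)\ge1$. The claim follows from $(1-\xi)^{3/2}\le(1-\xi)(1-\xi/2)=1-\frac32\xi(1-\xi/3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-circle}]
Put
\[
Y=E+kT-\mu ps=\mu k\sum_{n\ge1}\Big\{\Big(1+\frac1\mu\Big)(n-1)+\frac{c_n}\mu-1\Big\}w_n .
\]
With $z=1/\mu$, the ratio $c_n/\mu$ equals $1$ or $\sqrt{n-(n-1)z^2}$. In both cases the expression in braces is nondecreasing in $z\in(0,1)$. Hence $Y/(\mu k)\ge\bar Y/(\bar\mu\bar k)$.

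The function $v=f-1$ satisfies $\int v=-d$ and $\int v^2=d^2+s$. Using $T=2d-d^2$, we find
\[
a^2+E-\int_\T f^r=Y-2\mu kd^2-\int_\T\Phi_r(v).
\]
On the other hand, \eqref{strict} for $h$ and Lemma \ref{lem-lin} give
\[
\int_\T\Phi_{\bar r}(\theta v)<Z-\bar k\xi-1+\bar r\theta d-\bar\mu\bar p\,\theta^2(d^2+s)=\theta^2(\bar Y-2\bar\mu\bar kd^2).
\]
When these are combined through Lemma \ref{lem-point}, the terms in $d^2$ cancel:
\[
a^2+E-\int_\T f^r>Y-\frac{\mu k}{\bar\mu\bar k}\bar Y\ge0 .\qedhere
\]
\end{proof}

\section{Characterization of ground states}
\subsection{Proof of Theorem \ref{thm-ground} (i) and (iii)}
Let $p\le4$. Keep the numbers $c_n$ of Proposition \ref{prop-circle}. Since $E$ increases with $\kappa$, inequality \eqref{strict} holds for every $\kappa\ge\kappa_p$. By Proposition \ref{prop-red}, all ground states are line solitons when $\omega\le\omega_p$. As $\omega_*\le\omega_p$, this proves (i).

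For (iii), take $\kappa=p^{3/2}$ and $c_n=\mu_n$. Since $1-\frac1\mu\le\frac23\le\frac{\mu+1}{2\mu}$, Lemma \ref{lem-gamma} gives
\[
\gamma_n(r)\le pn^{2/3}\le\mu_n^{(\mu+1)/\mu}=(\mu_n^2)^{1/\mu}\mu_n^{k/\mu}.
\]
Now \eqref{beckner} and H\"older's inequality yield \eqref{CI} with $\Theta=1$. Hence $\omega_*\ge p^{-3/2}$. The ratio $p^{-3/2}/\omega_p$ is increasing in $p$ and equals $21/32$ at $p=4$.\qed

\subsection{The case $p\ge4.45$}
\begin{lemma}\label{lem-break}
If $4.45\le p<5$, then $\mt(\kappa_p)<m_\R$.
\end{lemma}
\begin{proof}
Take $\kappa=\kappa_p$, write $I=I_{3p-1}$ and $L_2=L+2\kappa_p$, and put
\[
H=\frac{p(p-1)}2R^{2p-1},\qquad W_0=\frac\mu4(R^p-2\mu R),\qquad W=R^p-\frac{R^{2p-1}}{5\mu}.
\]
By \eqref{powers}, $LW_0=H/2$ and
\begin{gather*}
\langle H,W_0\rangle=-\frac{(p^2-1)(3p-1)}{32}I,\qquad
\langle H,W\rangle=\frac{p(p-1)(29p-13)}{10(7p-3)}I,\\
\langle L_2W,W\rangle=\frac{p-1}{25\mu}\,\mathsf b(p)I>0,
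\end{gather*}
where
\[
\mathsf b(p)=\frac{25(3p^2+6p-1)}{8p}-\frac{5(5p^2+6p-3)}{7p-3}+\frac{3p-1}{7p-3}\cdot\frac{9p^2+2p-3}{9p-5}.
\]
Consider
\[
u_\varepsilon=R+\varepsilon R^\mu\cos y+\varepsilon^2(W_0+\tau W\cos2y),\qquad \tau=\frac{\langle H,W\rangle}{2\langle L_2W,W\rangle}.
\]
Since $u_\varepsilon/R=1+O(\varepsilon)$ uniformly, we may expand the nonlinearity. This gives $\St_\kappa(u_\varepsilon)=m_\R+\Gamma\varepsilon^4+O(\varepsilon^5)$, with
\begin{align*}
\Gamma&=-\frac14\langle H,W_0\rangle-\frac{p(p-1)(p-2)}{64}I+\frac{\tau^2}4\langle L_2W,W\rangle-\frac\tau4\langle H,W\rangle\\
&=\frac{(p-1)(p^2+6p-1)}{128}\Big(1-\frac{\mathsf a(p)}{\mathsf b(p)}\Big)I,
\qquad
\mathsf a(p)=\frac{p^2(p+1)}{p^2+6p-1}\Big(\frac{29p-13}{7p-3}\Big)^2 .
\end{align*}
Moreover $\St_\kappa'(u_\varepsilon)=\varepsilon^2(\tau L_2W-H/2)\cos2y+O(\varepsilon^3)$, so $\langle\St_\kappa'(u_\varepsilon),u_\varepsilon\rangle=O(\varepsilon^3)$. In view of \eqref{ray}, it suffices to prove $\mathsf a>\mathsf b$ on $[4.45,5]$.

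At the left endpoint, $\mathsf a(4.45)>40.30>40.28>\mathsf b(4.45)$. On this interval, the squared factor in $\mathsf a$ is increasing and exceeds $16$. The first factor has derivative $1-\frac{31p^2-10p+1}{(p^2+6p-1)^2}>0.65$. Hence $\mathsf a'>10$. The three terms of $\mathsf b$, taken with their signs, have derivatives below $9.54$, $0$ and $0.44$. Hence $\mathsf b'<10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ground} (ii)]
Lemma \ref{lem-break} and the continuity of $\mt$ show that $\kappa_*:=1/\omega_*>\kappa_p$ and $\mt(\kappa_*)=m_\R$. Take $\kappa^{(j)}\uparrow\kappa_*$ and corresponding ground states $Q_j$. We may assume $Q_j\ge0$, since $\mathcal E_\kappa(|u|)\le\mathcal E_\kappa(u)$. Each $Q_j$ depends on $y$, because $\mt(\kappa^{(j)})<m_\R$. After multiplication by constants tending to $1$, the $Q_j$ form a minimizing sequence for $\mt(\kappa_*)$. So, up to a subsequence and translations, they converge in $X$ to a ground state $Q\ge0$ for $\kappa_*$.

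Suppose that $Q$ does not depend on $y$. After a translation, $Q=R$. Choose a $y$-translate $Q_j^\sharp$ of $Q_j$ with $\eta_j:=Q_j-Q_j^\sharp\ne0$. Subtracting the two equations gives
\[
\mathcal E_{\kappa^{(j)}}(\eta_j)=\int V_j\eta_j^2,\qquad V_j=p\int_0^1\big(tQ_j+(1-t)Q_j^\sharp\big)^{p-1}dt .
\]
Since $V_j\to pR^{p-1}$ in $L^{r/(p-1)}$, we obtain
\begin{equation}\label{small}
\mathcal E_{\kappa^{(j)}}(\eta_j)-p\int R^{p-1}\eta_j^2=o(\|\eta_j\|_X^2).
\end{equation}
But $\eta_j$ has zero mean in $y$ and $L\ge-\kappa_p$. So the left side of \eqref{small} is at least $(\kappa^{(j)}-\kappa_p)\|\eta_j\|_{L^2}^2$, and therefore $\|\eta_j\|_{L^2}=o(\|\eta_j\|_X)$. As $R$ is bounded, \eqref{small} now gives $\mathcal E_{\kappa^{(j)}}(\eta_j)=o(\|\eta_j\|_X^2)$, which is impossible. Thus $Q$ depends on $y$.
\end{proof}

\section{Stability in case of $\omega=\omega_p$}
Let $1<p\le2$, so that $0<k\le\frac12$. We need a lower bound for $m_\omega$ slightly above $\omega_p$. Put
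\[
\hat\mu=\sqrt{1+2\kappa_p},\qquad \Lambda=\frac{3\mu-1}{2\mu},\qquad
q_1=1+3k-\frac{(1+2k)^2}{1+\hat\mu},\qquad q_2=\frac{\mu^2k}2q_1 .
\]
For $k\le\frac12$ we have $\hat\mu\ge1+1.7k$ and $(1+2k)^2\le(2+1.7k)(1+0.9k)$. Hence $q_1\ge2.1k$. On the other hand,
\[
\frac{k^2}{\mu^2}\Big(3-\frac1\mu\Big)^2\frac{\mu+1}{3-\mu}\le k\cdot\frac29\cdot\frac{49}9\cdot\frac53<2.1k .
\]
Since $\kappa_p=k(\mu+1)$ and $\sigma-1=\frac{3-\mu}{2k}$, these two bounds give
\begin{equation}\label{gap}
\frac{\kappa_p^2\Lambda^2}{4kq_2}<\frac{\sigma(\sigma-1)}2 .
\end{equation}

\begin{lemma}\label{lem-pert}
Let $\Theta_0>\Lambda^2/(4q_2)$ and $\kappa=\kappa_p-\varepsilon$. Take $c_1=\mu_1$ and $c_n=\mu_2$ for $n\ge2$. If $\varepsilon>0$ is small enough, then \eqref{CI} holds with $\Theta=1+\Theta_0\varepsilon^2$.
\end{lemma}
\begin{proof}
Otherwise there are $\varepsilon\to0$ and functions $f\ge0$ violating \eqref{CI}; we omit the index of the sequence. Normalize $\|f\|_{L^2}=1$. As $r\le3$, interpolation between $L^2$ and $L^6$ gives $\int f^r\le C\|f\|_{H^{1/2}}^{3/2}$. So the sequence is bounded in $H^{1/2}$, and a subsequence converges weakly in $H^{1/2}$ and strongly in $L^r$. Since $c_n\ge\mu_1\to\mu$, the limit violates \eqref{strict} and is therefore a positive constant. We may thus renormalize so that $a=1$ and $s\to0$.

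We have $E=\mu_1^2s+\kappa D$, $T=O(s)$ and
\[
\mu_1s+(\mu_2-\mu_1)w_2\le T\le\mu_1s+O(D).
\]
Also $\mu_1^2+k\mu_1=\mu p-(\Lambda+o(1))\varepsilon$. Put
\[
\mathcal D=\kappa_pD+k(\hat\mu-\mu)w_2\ge k(1+\hat\mu)w_2 .
\]
Using $(1+T)^k\ge1+kT-\frac12k(1-k)T^2$, we obtain
\begin{align*}
(1+E)(1+T)^k\ge{}&1+\mu ps-(\Lambda+o(1))\varepsilon s+(1-o(1))\mathcal D\\
&+\Big(\frac{\mu^2k(1+3k)}2-o(1)\Big)s^2 .
\end{align*}
Since $p\le2$, formula \eqref{taylor} gives $\int f^r\le1+\mu ps+\frac23\mu kpM_3$. In the Fourier expansion of $M_3$, we separate the term $n=2$. By \eqref{conv},
\[
\sum_{n\ge3}\frac{|(G^2)_n|^2}{n-1}\le\frac{s^2-w_1^2}4\le\frac{sD}2 .
\]
Consequently,
\[
M_3\le3s\sqrt{w_2/2}+3\sqrt s\,D\le3s\sqrt{\frac{\mathcal D}{2k(1+\hat\mu)}}+o(1)\mathcal D .
\]
Combining these estimates and maximizing first over $\mathcal D$ and then over $s$, we find
\begin{align*}
\int_\T f^r-(1+E)(1+T)^k&\le(\Lambda+o(1))\varepsilon s-(q_2-o(1))s^2\\
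&\le\Big(\frac{\Lambda^2}{4q_2}+o(1)\Big)\varepsilon^2 .
\end{align*}
As $(1+E)(1+T)^k\ge1$, this contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Let $\omega=\omega_p(1+\delta)$. If $\delta<0$, Theorem \ref{thm-ground} (i) gives $m_\omega=(1+\delta)^\sigma m_{\omega_p}$. If $\delta>0$, Lemma \ref{lem-pert} with $\varepsilon=\kappa_p\delta/(1+\delta)$ and Proposition \ref{prop-red} give
\[
m_\omega\ge(1+\delta)^\sigma\Big(1-\Big(\frac{\kappa_p^2\Lambda^2}{4kq_2}+o(1)\Big)\delta^2\Big)m_{\omega_p}.
\]
Differentiating $\mathcal S_\omega(R_\omega)=\omega^\sigma m_\R$ shows that $\omega_p\mathcal M(R_{\omega_p})=\sigma m_{\omega_p}$. By \eqref{gap} and $\sigma>1$, we conclude that
\begin{equation}\label{convex}
m_\omega>(1+\sigma\delta)m_{\omega_p}=\mathcal S_\omega(R_{\omega_p})\qquad\text{for all small }\delta\ne0 .
\end{equation}

We now follow Shatah~\cite{Shatah}. Put $P(u)=\frac k{2\mu}\|u\|_{L^r}^r$, so that $\mathcal S_\omega(u)=P(u)+\frac12\langle\mathcal S_\omega'(u),u\rangle$. Suppose that $P(u)=m_\omega$. The multiple $tu$ on the Nehari manifold satisfies $P(tu)\ge m_\omega$, so $t\ge1$. Hence $\langle\mathcal S'_\omega(u),u\rangle\ge0$, and $\mathcal S_\omega(u)\ge m_\omega$.

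Let $\psi_j$ be solutions with $\psi_j(0)\to R_{\omega_p}$ in $X$. Fix a small $\delta>0$ and put $\omega_\pm=\omega_p(1\pm\delta)$, so that $m_{\omega_-}<m_{\omega_p}<m_{\omega_+}$. For large $j$, \eqref{convex} and the conservation laws give $\mathcal S_{\omega_\pm}(\psi_j(t))<m_{\omega_\pm}$ for all $t$. Thus the continuous function $P(\psi_j(t))$ never takes the values $m_{\omega_\pm}$. Since $P(\psi_j(0))\to m_{\omega_p}$, it stays between them for large $j$.

Letting $\delta\to0$, we see that for any sequence of times $t_j$, both $P(\psi_j(t_j))$ and $\mathcal S_{\omega_p}(\psi_j(t_j))$ tend to $m_{\omega_p}$. After multiplication by constants tending to $1$, the functions $\psi_j(t_j)$ therefore form a minimizing sequence on the Nehari manifold. Up to translations in $x$, a subsequence converges in $X$ to a ground state. By Theorem \ref{thm-ground} (i), this ground state is a line soliton. Since the data and the times were arbitrary, stability follows.
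\end{proof}

\appendix
\section{Bounds for the Sobolev coefficients}
\begin{lemma}\label{lem-gamma}
For $q>2$, the sequence $\gamma_n(q)n^{-(1-2/q)}$, $n\ge1$, is nonincreasing. In particular, $\gamma_n(q)\le(q-1)n^{1-2/q}$. Moreover, with $\mu_n=\sqrt{1+21n/4}$,
\[
\gamma_n(6)^3\le\mu_n^3(5\mu_n-9/2)\qquad(n\ge1).
\]
\end{lemma}
\begin{proof}
Put $\alpha=1-2/q\in(0,1)$ and $x=1/(2n+1)$. The function $\log\frac{1+x}{1-x}$ is convex on $[0,1)$ and vanishes at $0$. Hence
\[
\frac{\gamma_{n+1}(q)}{\gamma_n(q)}=\frac{1+\alpha x}{1-\alpha x}\le\Big(\frac{1+x}{1-x}\Big)^\alpha=\Big(\frac{n+1}n\Big)^\alpha .
\]

For the last assertion, both sides equal $125$ when $n=1$. When $n=2$, the left side is $(55/7)^3<485.1$ and the right side exceeds $485.7$. Since $\gamma_3(6)^3=(935/91)^3<121\cdot9$, monotonicity gives $\gamma_n(6)^3\le121n^2$ for $n\ge3$. With $z=1/\mu_n<0.2444$, it follows that
\[
\frac{\gamma_n(6)^3}{\mu_n^4}+\frac9{2\mu_n}\le4.391(1-z^2)^2+4.5z .
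\]
The right side is increasing on $[0,\frac14]$ and is below $4.99$ at $z=0.2444$.
\end{proof}

\end{document}
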